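\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title[Disjointness from infinitely divisible systems]
{A short proof of disjointness from infinitely divisible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lema\'nczyk,
Parreau and Roy that an ergodic infinitely divisible stationary process
has only the product joining with a distally simple system, or with a
system having the convolution singularity property.
\end{abstract}

\maketitle

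\section*{Introduction}

Two dynamical systems are disjoint, in the sense of Furstenberg
\cite{Fu}, when product measure is their only joining. This note is
concerned with the following result of Lema\'nczyk, Parreau and Roy
\cite{LPR} on infinitely divisible (ID) stationary processes. The
definitions are recalled in Section~\ref{Def}.

\begin{Theorem}
The system generated by an ergodic ID stationary process is disjoint
from every ergodic automorphism $R$ satisfying one of the following
conditions:
\begin{itemize}
\item[(A)] $R$ is distally simple, or merely $2$-fold distally simple;
\item[(B)] $R$ has the convolution singularity (CS) property;
\item[(C)] $R$ has the joining primeness (JP) property.
\end{itemize}
\end{Theorem}

Results of this kind began with Gaussian systems. Thouvenot \cite{Th}
proved them disjoint from systems with minimal self-joinings, and del
Junco and Lema\'nczyk \cite{JL} from simple systems. Ryzhikov and
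Thouvenot \cite{RT} then showed that $2$-fold distally simple systems
are disjoint from uniformly divisible ones. A wider class of divisible
systems was treated in \cite{JL1}, using in addition the pairwise
independence (PID) property. After \cite{LPR}, Ku\l aga-Przymus and
Parreau \cite{KP} extended case (C) to joining primeness of higher order.

In \cite{LPR}, distally simple systems and CS systems are first shown to
be JP. For the former, this takes a structure theorem for their joinings
with arbitrary systems, the PID property, and a lemma of Ryzhikov on
pairwise independent joinings. For the latter, it takes an extremality
argument. Case (C) is then obtained by sorting the ergodic components of
a joining with a Cartesian power into classes and comparing the
contributions of these classes.

We use none of these steps. Write the process as a sum
$X=Y_1+\dots+Y_k$ of independent identically distributed processes. In
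case (B), the conditional expectation given $X$ of a centered function
of $R$ has the form $u(Y_1)+\dots+u(Y_k)$. If this sum is bounded by
$1$, its variance is at most $1/k$ (Section~\ref{CS}). In cases (A) and
(C), $R$ is independent of $X-Y_j$ for some $j$, and $Y_j$ is small when
$k$ is large (Section~\ref{DS}). Neither argument needs the PID property
or weak mixing of $R$.

Both arguments have antecedents. For Gaussian systems and Poisson
suspensions it is a familiar device to confine a function to the first
chaos by spectral singularity and then to examine its distribution (see
e.g.\ \cite{Ro}, \cite{JRR}). Our variance bound is the classical proof
that a bounded ID variable is constant \cite[VI.3]{Fe}. The closest
precedent for case (A) is \cite{RT}, which also does without PID. The
dichotomy of Lemma~\ref{dich} is implicit in the proof of
\cite[Proposition~3]{LPR}, where it comes from the structure theorem.
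Here it is derived from the definition by adjoining one conditionally
independent copy of $R$, a standard tool in the study of simple systems
\cite{JR}.

The proof shares with \cite{LPR} two classical facts, stated as
(\ref{furst}) and (\ref{wm}) below, and is complete at the end of
Section~\ref{DS}. In Section~\ref{Sym} we add a short proof of the
general disjointness criterion of \cite{LPR}, under a weaker hypothesis.
For completeness, Section~\ref{Facts} proves the two classical facts.

\section{Basic definitions and notation}\label{Def}

All systems are automorphisms of standard probability spaces, and $R$ is
always ergodic. We write $L^2_0$ for the functions of zero mean. A
joining is described by the tuple of its coordinate maps, regarded as
random variables. The letter $Z$ is reserved for the coordinate of $R$,
and $\ind$ denotes independence.

If some of the coordinates of a joining have an ergodic joint law, they
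have that same law in almost every ergodic component. Hence disjointness
of ergodic systems can be tested on ergodic joinings. Also, if $T$ is a
factor of an ergodic system $\widetilde T$, then every ergodic joining
of $R$ and $T$ \emph{lifts} to an ergodic joining of $R$ and
$\widetilde T$: take a typical ergodic component of its relatively
independent extension.

Let $\ca\subset\cb$ be factors of an ergodic automorphism $Q$. The
extension is \emph{isometric} if $L^2(\cb)$ is the closed span of the
coordinates of those $v\in L^2(\cb;\C^m)$, $m\ge1$, which satisfy
$v\circ Q=Uv$ for some $\ca$-measurable unitary matrix function $U$. It
is \emph{distal} if $\cb$ is reached from $\ca$ by a transfinite chain
of isometric extensions and increasing limits (see \cite{Gl}). We need
Furstenberg's lifting principle (\cite{Fu}, \cite{Gl}) in the following
form:
\begin{equation}\label{furst}
\parbox[c]{10.5cm}{\em in an ergodic system, let $\cb$ be distal over
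$\ca$ and let $\cc$ be a factor containing $\ca$; then a weakly mixing
factor independent of $\cc$ is independent of $\cb\vee\cc$.}
\end{equation}

The automorphism $R$ is \emph{$2$-fold distally simple} if each ergodic
self-joining of $R$ other than the product is distal over both
coordinates. Distal simplicity means this property together with PID.
We say that $R$ is \emph{CS} if its maximal spectral type on $L^2_0$ is
singular to every convolution of two continuous measures on the circle.

Call $(Z,W,Y)$ a \emph{triple} if it is an ergodic joining of $R$ with
two weakly mixing systems in which $W\ind Y$. Then $R$ is \emph{JP} if
every triple satisfies $W\ind(Z,Y)$ or $Y\ind(Z,W)$.

Let $S$ be the shift on $\Omega=(\R^d)^{\Z}$, where $1\le d\le\infty$. A
stationary process $X$ with law $P$ on $\Omega$ is \emph{ID} if for each
$k\ge1$ we have $P=P_k^{*k}$ for some probability $P_k$. Allowing
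$d=\infty$ includes Poisson suspensions, which are generated by the
numbers of points in countably many sets of finite measure.

A \emph{character} is a function $\chi=e^{i\ell}$ on $\Omega$, where
$\ell$ is a finite real linear combination of coordinates. Characters
span a dense subspace of $L^2$ for every probability on $\Omega$. By the
elementary theory of ID laws \cite[\S7]{Sa}, $P_k$ is unique, hence
$S$-invariant, and $\int\chi\,dP_k=e^{\psi(\chi)/k}$ with
$\psi(\chi)\in\C$ independent of $k$. So for each character $\chi$
\begin{equation}\label{small}
\int|\chi-1|^2\,dP_k=2-2\operatorname{Re}e^{\psi(\chi)/k}=O(1/k).
\end{equation}
The second classical fact is the theorem of Rosi\'nski and \.Zak
\cite{RZ} (see \cite{AR} for general groups), in the form used in
\cite{LPR}:
\begin{equation}\label{wm}
\parbox[c]{10.5cm}{\em if $P$ is ID and ergodic, then $(S,P_k)$ is
weakly mixing for every $k\ge1$.}
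\end{equation}
From now on $P$ is ID and ergodic. Summation of coordinates makes
$(S,P)$ a factor of the weakly mixing system $(S,P_k)^{\times k}$.

\section{Convolution singularity and disjointness}\label{CS}

\begin{Prop}\label{pcs}
If $R$ is CS, then it is disjoint from $(S,P)$.
\end{Prop}

\begin{proof}
Let $(Z,X)$ be a joining, let $f$ be real with zero mean and $|f|\le1$,
and put $g(X)=E(f(Z)\mid X)$. We must show that $g=0$. Fix $k$ and
consider
\[
G(y_1,\dots,y_k)=g(y_1+\dots+y_k)\in L^2_0(P_k^{\otimes k})
=\bigoplus_{\emptyset\ne J\subset\{1,\dots,k\}}L^2_0(P_k)^{\otimes J}.
\]
The spectral measure of $G$ is that of $g$. It is dominated by that of
$f$, since $f\mapsto g$ is an intertwining contraction. By (\ref{wm}),
the spectral type of a summand with $|J|\ge2$ is a convolution of two
continuous measures, so $G$ has no component in such a summand. As $G$
is symmetric, it follows that
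\[
G(y_1,\dots,y_k)=u(y_1)+\dots+u(y_k)
\quad\text{for some real }u\in L^2_0(P_k).
\]
If $u>1/k$ on a set $B$ of positive measure, then $G>1$ on $B^k$, which
is impossible. Likewise $u\ge-1/k$ almost everywhere. Therefore
$\|g\|_2^2=k\|u\|_2^2\le1/k$, and $k$ is arbitrary.
\end{proof}

\section{Distal simplicity, joining primeness and disjointness}\label{DS}

We will use only the following property of $R$:
\begin{equation}\label{D}
\text{\em every triple $(Z,W,Y)$ satisfies $Z\ind W$ or $Y\ind(Z,W)$.}
\end{equation}
For JP systems it is immediate from the definition.

\begin{Lemma}\label{dich}
If $R$ is $2$-fold distally simple, then it satisfies \eqref{D}.
\end{Lemma}

\begin{proof}
Suppose that $Z$ is not independent of $W$, and choose a real
$f\in L^2_0$ with $E(f(Z)\mid W)\ne0$. Adjoin a coordinate $Z'$ such
that $(Z',W)$ has the law of $(Z,W)$ and, given $W$, $Z'$ is independent
of $(Z,Y)$. In this joining
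\[
Y\ind(Z',W)\qquad\text{and}\qquad
E\bigl(f(Z)f(Z')\bigr)=\|E(f(Z)\mid W)\|_2^2>0.
\]
The law of $(Z,W,Y)$ is ergodic, and so is that of $(Z',W,Y)$ because
$Y$ is weakly mixing. We may thus pass to an ergodic component in which
these two laws are unchanged and $E(f(Z)f(Z'))$ is still positive. Now
$(Z,Z')$ is an ergodic self-joining of $R$ other than the product, so it
is distal over $Z'$. Applying (\ref{furst}) with $\cc$ generated by
$(Z',W)$ gives $Y\ind(Z,Z',W)$. In particular $Y\ind(Z,W)$.
\end{proof}

\begin{Prop}\label{pd}
If $R$ satisfies \eqref{D}, then it is disjoint from $(S,P)$.
\end{Prop}

\begin{proof}
Let $(Z,X)$ be an ergodic joining. For $k\ge2$, lift it to an ergodic
joining $(Z,Y_1,\dots,Y_k)$ of $R$ with $(S,P_k)^{\times k}$, so that
$X=Y_1+\dots+Y_k$. Put $W_j=(Y_i)_{i\ne j}$.

We have $Z\ind W_j$ for some $j$. Otherwise (\ref{D}) would give
$Y_j\ind(Z,W_j)$ for every $j$, so $Z,Y_1,\dots,Y_k$ would be mutually
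independent, a contradiction.

For this $j$, $Z$ is independent of $X-Y_j$. Hence for every
$f\in L^2_0$ and every character $\chi$,
\[
\bigl|E\bigl(f(Z)\chi(X)\bigr)\bigr|
=\bigl|E\bigl(f(Z)(\chi(X)-\chi(X-Y_j))\bigr)\bigr|
\le\|f\|_2\,\|\chi-1\|_{L^2(P_k)}.
\]
The left side does not depend on $k$, and the right side tends to $0$
by (\ref{small}). Thus $Z\ind X$.
\end{proof}

Proposition~\ref{pcs} is case (B) of the Theorem. Proposition~\ref{pd}
gives case (C) and, with Lemma~\ref{dich}, case (A). The proof of the
Theorem is complete.

\begin{Remark}
If $R$ has joining primeness of order $n$, then by definition $Z$ is
independent of a family consisting of all but $n$ of the $Y_j$. The last
inequality then holds with an extra factor $n$, which recovers the
disjointness theorem of \cite{KP}.
\end{Remark}

\section{Remarks concerning symmetric factors}\label{Sym}

In \cite[Proposition~5]{LPR}, case (C) is deduced from a criterion for
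factors of $k$-th Cartesian powers whose functions lie within
$o(1/\sqrt k)$ of symmetric functions. Working with a single ergodic
lift shortens the proof of this criterion too, and shows that $o(1)$ is
enough.

\begin{Prop}
Let $T$ be an automorphism. Suppose that for each $g\in L^2$ and
$\varepsilon>0$ there is $k\ge\varepsilon^{-2}$ such that $T$ can be
realized as a factor of the $k$-th Cartesian power of a weakly mixing
system, with $g$ at distance at most $\varepsilon$ from the symmetric
functions. Then $T$ is disjoint from every JP system.
\end{Prop}

\begin{proof}
Note that $T$ is weakly mixing. Let $(Z,X)$ be an ergodic joining of a
JP system with $T$, let $f\in L^2_0$ be real with $\|f\|_2\le1$, and put
$g=E(f(Z)\mid X)$. Given $0<\varepsilon<1$, choose a Cartesian power as
in the hypothesis and lift to an ergodic joining $(Z,Y_1,\dots,Y_k)$.
Let $h$ be the orthogonal projection of $g$ on the symmetric functions,
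so that $\|h\|_2\le1$.

As in Proposition~\ref{pd}, the JP property gives $j$ with
$W_j\ind(Z,Y_j)$, since otherwise all coordinates would be mutually
independent. Thus $E(f(Z)\mid Y_1,\dots,Y_k)=u(Y_j)$ with $u\in L^2_0$
and $\|u\|_2\le1$. By the symmetry of $h$,
\[
\|g\|_2^2=\langle u(Y_j),g\rangle
\le\varepsilon+\langle u(Y_j),h\rangle
=\varepsilon+\Bigl\langle\frac1k\sum_{i=1}^ku(Y_i),h\Bigr\rangle
\le\varepsilon+\frac1{\sqrt k}\le2\varepsilon .
\]
Hence $g=0$.
\end{proof}

\section{The two classical facts}\label{Facts}

Both facts are known, and both are quoted without proof in \cite{LPR}.
The first argument below is the standard one. The second avoids the
L\'evy--Khintchine representation.

\begin{proof}[Proof of \eqref{furst}]
Independence passes to increasing limits. By transfinite induction,
enlarging $\cc$ at each step, we may therefore assume that $\cb$ is
isometric over $\ca$. Let $Y$ generate the weakly mixing factor, and let
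$v\circ Q=Uv$ as in the definition of an isometric extension. Regard
\[
w=E(v\mid\cc\vee\sigma(Y))-E(v\mid\cc)
\]
as a function $w(c,y)$ on the product of the two factors. Then
$\int w(c,y)\,dy=0$, and $w\circ Q=Uw$ because $U$ is $\cc$-measurable.

The function $K(c,y,y')=\langle w(c,y),w(c,y')\rangle_{\C^m}$ is thus
invariant, integrable and of zero mean on the direct product of $\cc$
with two copies of $Y$. This product is ergodic, so $K=0$. The Hermitian
matrix $M(c)=\int w(c,y)w(c,y)^*\,dy$ satisfies
$\operatorname{tr}(M(c)^2)=\iint|K|^2\,dy\,dy'=0$. Hence $M=0$ and $w=0$.

Consequently $E(\varphi v\mid Y)$ is constant for every bounded
$\cc$-measurable $\varphi$. The coordinates of the functions $\varphi v$
span a dense subspace of $L^2(\cb\vee\cc)$, so $Y$ is independent of
$\cb\vee\cc$.
\end{proof}

\begin{proof}[Proof of \eqref{wm}]
Fix a character $\chi$. Write its spectral measure under $P_k$ as
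$\sigma_k=a_k\delta_1+\tau_k$, where $a_k=|\int\chi\,dP_k|^2>0$ and
$\tau_k$ is the spectral measure of $\chi-\int\chi\,dP_k$. It suffices
to prove that each $\tau_k$ is continuous.

Each $(\chi\circ S^n)\overline\chi$ is a character, so comparing Fourier
coefficients gives $\sigma_1=\sigma_k^{*k}$. Also $a_1=a_k^k$, whence
\begin{equation}\label{binom}
\tau_1=\sum_{j=1}^k\binom kj a_k^{k-j}\tau_k^{*j}
=\tau_k*\sum_{j=0}^{k-1}a_k^{k-1-j}\sigma_k^{*j}.
\end{equation}
As $P$ is ergodic, $\tau_1(\{1\})=0$. The first equality gives
$\tau_k(\{1\})=0$. This holds for every $\chi$, so $P_k$ is ergodic. For
$k\ge2$ it also gives $\tau_k^{*2}(\{1\})=0$, so that
$\tau_k(\{z\})\,\tau_k(\{\overline z\})=0$ for all $z$.

Let $k\ge2$, let $z$ be an atom of $\tau_k$, and let $\phi$ be a
corresponding eigenfunction of $(S,P_k)$. By ergodicity the eigenvalue
is simple, and we may take $|\phi|=1$. Now $\phi$ is orthogonal to $1$
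because $z\ne1$, and to $\overline\chi$ because
$\tau_k(\{\overline z\})=0$. Hence
\[
\tau_k(\{z\})^{1/2}=|\langle\chi,\phi\rangle|
=|\langle2-\chi-\overline\chi,\phi\rangle|
\le\int|\chi-1|^2\,dP_k .
\]
By (\ref{small}), every atom of $\tau_k$ has mass at most $C/k^2$, where
$C$ depends only on $P$ and $\chi$. The last sum in (\ref{binom}) has
total mass at most $k$, so every atom of $\tau_1$ has mass at most
$C/k$. Since $k$ is arbitrary, $\tau_1$ is continuous. Finally
$\tau_k\ll\tau_1$ by the first equality in (\ref{binom}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Avraham-Re'em, E. Roy, \emph{Ergodicity and weak mixing
for group-indexed infinitely divisible stationary processes},
arXiv:2601.17988 (2026).

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory,
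minimal sets, and a problem in Diophantine approximation}, Math. Systems
Theory \textbf{1} (1967), 1--49.

\bibitem{Gl} E. Glasner, \emph{Ergodic Theory via Joinings}, Math.
Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{JRR} \'E. Janvresse, E. Roy, T. de la Rue, \emph{Poisson
suspensions and Sushis}, arXiv:1509.07802.

\bibitem{JL} A. del Junco, M. Lema\'nczyk, \emph{Simple systems are
disjoint from Gaussian systems}, Studia Math. \textbf{133} (1999),
249--256.

\bibitem{JL1} A. del Junco, M. Lema\'nczyk, \emph{Joinings of distally
simple systems}, preprint; results as reported in \cite{LPR}.

\bibitem{JR} A. del Junco, D. Rudolph, \emph{On ergodic actions whose
self-joinings are graphs}, Ergodic Theory Dynam. Systems \textbf{7}
(1987), 531--557.

\bibitem{KP} J. Ku\l aga-Przymus, F. Parreau, \emph{Disjointness
properties for Cartesian products of weakly mixing systems}, Colloq.
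Math. \textbf{128} (2012), 153--177.

\bibitem{LPR} M. Lema\'nczyk, F. Parreau, E. Roy, \emph{Joining
primeness and disjointness from infinitely divisible systems}, Proc.
Amer. Math. Soc. \textbf{139} (2011), 185--199. Statement numbers refer
to arXiv:0910.5492.

\bibitem{RZ} J. Rosi\'nski, T. \.Zak, \emph{The equivalence of
ergodicity and weak mixing for infinitely divisible processes},
J. Theoret. Probab. \textbf{10} (1997), 73--86.

\bibitem{Ro} E. Roy, \emph{Poisson suspensions and infinite ergodic
theory}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 667--683.

\bibitem{RT} V. V. Ryzhikov, J.-P. Thouvenot, \emph{Disjointness,
divisibility, and quasi-simplicity of measure-preserving actions},
Funct. Anal. Appl. \textbf{40} (2006), 237--240.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge Univ. Press, 1999.

\bibitem{Th} J.-P. Thouvenot, \emph{Some properties and applications of
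joinings in ergodic theory}, in: Ergodic Theory and its Connections with
Harmonic Analysis, London Math. Soc. Lecture Note Ser. 205, Cambridge
Univ. Press, 1995, 207--235.

\end{thebibliography}

\end{document}
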